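\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cb}{\mathcal{C}_b^\infty}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Was}{\mathcal{W}_1}
\newcommand{\wW}{\widetilde W}
\newcommand{\eps}{\varepsilon}

\title{Cubature on Wiener Space for Degenerate McKean--Vlasov SDEs:\\ Optimal Rates without H\"ormander or UFG Conditions}
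\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Taylor and Lagrange interpolation cubature methods for McKean--Vlasov SDEs with smooth bounded coefficients and general smooth interaction. With a cubature formula of degree $l$ and a polynomial approximation of order $p$, both methods converge at rate $n^{-\min(p,(l-1)/2)}$ for Lipschitz terminal functions, and this rate is optimal. No ellipticity, H\"ormander or UFG condition is needed. The key step is to show that the Kusuoka--Stroock derivative estimates for Lipschitz and H\"older functions hold for arbitrary smooth bounded vector fields.
\end{abstract}

\section{Introduction}

This paper determines the rate at which cubature on Wiener space approximates the law of a McKean--Vlasov SDE whose coefficients are smooth but may degenerate in any way. The equation is
\begin{equation}\label{eq:MKV}
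X_t=x+\sum_{i=0}^d\int_0^t V_i\big(X_s,\Phi(X_s,\mu_s)\big)\circ dB^i_s,\qquad \mu_s=\mathrm{Law}(X_s),
\end{equation}
where $X_t\in\RR^N$, $B^0_s=s$, and $(B^1,\dots,B^d)$ is a Brownian motion. The interaction is called \emph{scalar} if $\Phi(z,\mu)=(\mu(\varphi_0),\dots,\mu(\varphi_d))$ and $V_i$ uses only the entry $\mu(\varphi_i)$. The quantity to be computed is $\EE f(X_T)$, for a Lipschitz function $f$.

Cubature on Wiener space is due to Lyons \& Victoir \cite{LV}, following Kusuoka \cite{K01}. For an ordinary SDE and smooth $f$, a formula of degree $l$ applied over $n$ steps has error $O(n^{-(l-1)/2})$. The same rate is known for Lipschitz $f$, on a graded partition, when the vector fields satisfy the UFG condition, a finite generation property of their Lie brackets. This rests on the derivative estimates of Kusuoka \& Stroock \cite{KS,K03}. Crisan \& Ghazali \cite{CrG} noticed that the argument of \cite{LV} also uses a condition on the drift. Cass \& Litterer \cite{CL} removed that condition by adapting \cite{K04}, while keeping UFG.

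For McKean--Vlasov equations with scalar interaction, Chaudru de Raynal \& Garcia Trillos \cite{CG} combined cubature with a Taylor expansion in time of the interaction. They treated Lipschitz $f$ under uniform ellipticity. For more general interactions they obtained orders $1/2$ and $1$. Crisan \& McMurray \cite{CM}, the work closest to ours, introduced a second method based on Lagrange interpolation. They analysed both methods under a uniform strong H\"ormander condition, at the price of half an order of convergence. Schemes of other types are studied in \cite{NY,JL}.

We show that the half order is not lost and that the H\"ormander condition can be dropped altogether. To the best of our knowledge, high-order convergence of cubature for Lipschitz $f$ without UFG is new even for ordinary SDEs.

There are two ingredients. The first is a derivative estimate. Adding an independent noise of size $\tau^{K/2}$ over a time interval of length $\tau$ makes \emph{any} smooth system satisfy UFG, uniformly in $\tau$. Since $K$ is arbitrary, the cost of removing this noise can be paid for by any positive amount of H\"older regularity of $f$. The second ingredient is a coupling of two cubature trees, in which the error made in the coefficients accumulates essentially as a martingale.

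\subsection{Cubature on Wiener Space}

Let $\A$ be the set of finite words over $\{0,\dots,d\}$, let $*$ denote concatenation, and put $\A_1=\A\setminus\{\emptyset,(0)\}$. The weight $\|\alpha\|$ of a word is its length plus its number of zeros. For $\alpha=(\alpha_1,\dots,\alpha_k)$ write
\[
I^\alpha[\omega]=\int_{0<s_1<\dots<s_k<1}d\omega^{\alpha_1}(s_1)\cdots d\omega^{\alpha_k}(s_k),\qquad \omega^0(s)=s,
\]
and let $I^\alpha[B]$ be the corresponding Stratonovich integral.

\begin{definition}[\cite{LV}]
Finitely many continuous paths $\omega_k:[0,1]\to\RR^d$ of bounded variation, with positive weights $\lambda_k$ of sum one, form a cubature formula of degree $l$ if $\sum_k\lambda_kI^\alpha[\omega_k]=\EE I^\alpha[B]$ whenever $\|\alpha\|\le l$.
\end{definition}

We fix such a formula, with $l\ge2$. Given a partition $0=t_0<\dots<t_n=T$ with steps $h_j=t_{j+1}-t_j$, the rescaled paths on $[t_j,t_{j+1}]$ are
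\[
\omega_{k,j}^0(s)=s,\qquad \omega^i_{k,j}(s)=\sqrt{h_j}\,\omega_k^i\big((s-t_j)/h_j\big),\quad 1\le i\le d.
\]
Let $\xi_0,\xi_1,\dots$ be independent indices with $\PP(\xi_j=k)=\lambda_k$, and put $\F_j=\sigma(\xi_0,\dots,\xi_{j-1})$. These variables only serve to describe the cubature tree; the algorithms are deterministic.

\subsection{Outline \& Main Results}

For a function $g$ we write $\|g\|_k=\sum_{i\le k}\|\nabla^ig\|_\infty$ and $[g]_\theta=\sup_{z\ne z'}|g(z)-g(z')|/|z-z'|^\theta$. The Wasserstein distance is $\Was(\mu,\nu)=\sup_{[f]_1\le1}|\mu(f)-\nu(f)|$. Smoothness in the measure is expressed through linear functional derivatives, as in \cite{CD}.

\begin{definition}
Let $F(w,\mu)$ be a map of a Euclidean variable $w$ and a probability measure $\mu$ on $\RR^N$, with values in a Euclidean space. We write $F\in\Sm$ if there are maps $F^{(0)}=F,F^{(1)},F^{(2)},\dots$, each having one more argument $v\in\RR^N$ than the previous one, such that
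\begin{equation}\label{eq:lin}
F^{(k)}(\cdot,\nu)-F^{(k)}(\cdot,\mu)=\int_0^1\!\!\int F^{(k+1)}\big(\cdot,v,\mu+a(\nu-\mu)\big)\,(\nu-\mu)(dv)\,da,
\end{equation}
and such that every $F^{(k)}$ and all its Euclidean derivatives are bounded and jointly continuous, for the weak topology on measures.
\end{definition}

The class $\Sm$ contains $\Cb$. It is stable under sums, products, Euclidean derivatives, composition with smooth functions, and integration of a Euclidean variable against $\mu$. Our only hypothesis is the following.

\begin{assumption}\label{ass}
$V_0,\dots,V_d\in\Cb(\RR^N\times\RR^M;\RR^N)$, and $\Phi(z,\mu)$ is an $\RR^M$-valued map in $\Sm$.
\end{assumption}

For scalar interaction with $\varphi_i\in\Cb$, this is condition (A2) of \cite{CM}. It also covers arbitrary coefficients $b_i(z,\mu)$ in $\Sm$: take $\Phi=(b_0,\dots,b_d)$, and $V_i(z,e)=e_i$ on a ball containing the range of $\Phi$.

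Put $V_i^\mu=V_i(\cdot,\Phi(\cdot,\mu))$ and $\mathcal L_\mu=V_0^\mu+\frac12\sum_{i\ge1}(V_i^\mu)^2$. Define $\T:\Sm\to\Sm$ by
\[
\T F(z,\mu)=\int\big(\mathcal L_\mu F^{(1)}(z,\cdot,\mu)\big)(v)\,\mu(dv).
\]
Both algorithms start from $\hat X_0=x$. Let $\hat\mu_j$ be the law of $\hat X_j$, that is, the weighted sum of Dirac masses at the $j$-th level of the tree. A step consists of choosing a polynomial $s\mapsto E_j(s,z)$, solving the ODE
\begin{equation}\label{eq:scheme}
d\hat Y_s=\sum_{i=0}^dV_i\big(\hat Y_s,E_j(s,\hat Y_s)\big)\,d\omega^i_{\xi_j,j}(s),\qquad \hat Y_{t_j}=\hat X_j,
\end{equation}
and setting $\hat X_{j+1}=\hat Y_{t_{j+1}}$. The output is $\hat\mu_n(f)$. The two methods differ in the choice of $E_j$.

\medskip\noindent\textbf{Taylor method} ($q\ge0$). Put $p=p_j=q+1$ and
\[
E_j(s,z)=\sum_{k=0}^q\frac{(s-t_j)^k}{k!}\,\T^k\Phi(z,\hat\mu_j).
\]
\textbf{Lagrange interpolation method} ($r\ge1$). Put $p=r$ and $p_j=(j+1)\wedge r$. Let $E_j(\cdot,z)$ be the polynomial of degree less than $p_j$ that equals $\Phi(z,\hat\mu_{j-k})$ at $t_{j-k}$, for $0\le k<p_j$.

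\medskip
For scalar interaction these are Algorithms 1 and 2 of \cite{CM}. We call a partition \emph{$\kappa$-regular} if $\kappa^{-1}\le h_{j+1}/h_j\le\kappa$ for all $j$. For $\beta,\gamma\ge1$, let $\Pi_n(\beta,\gamma)$ be the partition
\[
t_j=T\Big(1-\big(1-(j/n)^\beta\big)^\gamma\Big),\qquad 0\le j\le n.
\]
The case $\beta=1$ is the Kusuoka partition. Finally, set
\[
\rho=p\wedge\frac{l-1}2,\qquad
\Gamma_\theta=\sum_{j=0}^{n-1}\frac{h_j^{(l+1)/2}}{(T-t_j)^{(l+1-\theta)/2}},\qquad
\Sigma=\Big(\sum_{j=0}^{n-1}h_j^{2p_j+1}\Big)^{1/2}.
\]
Constants $C$ may depend on $T$, the coefficients, the cubature formula and the fixed parameters $p,\kappa,\beta,\gamma,\theta,\dots$. They never depend on $x$, $f$ or $n$, nor otherwise on the partition.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(a)] For the Taylor method on any partition, and for the Lagrange method on any $\kappa$-regular partition,
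\[
\sup_{x}\Was(\mu_T,\hat\mu_n)\le C\,(\Gamma_1+\Sigma).
\]
\item[(b)] Use $\Pi_n(\beta,\gamma)$ with $\gamma>l-1$ and, for the Lagrange method only, $\beta\ge2r/3$. Then for every Lipschitz $f$,
\[
\sup_{x}\big|\EE f(X_T)-\hat\mu_n(f)\big|\le C\,[f]_1\,n^{-\rho}.
\]
\item[(c)] The exponent $\rho$ is optimal. If the cubature formula is not of degree $l+1$, there are an equation with scalar interaction satisfying Assumption \ref{ass}, a point $x$ and $c>0$ such that $\Was(\mu_T,\hat\mu_n)\ge c\,n^{-\rho}$ for every partition with $n$ steps and mesh at most $c$.
\end{enumerate}
\end{theorem}

The exponents for Lipschitz $f$ compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
Hypothesis & Taylor & Lagrange\\ \hline
Uniformly elliptic, scalar interaction \cite{CG,CM} & $(q+1)\wedge\frac{l-1}2$ & $(r-1)\wedge\frac{l-1}2$\\
Strong H\"ormander, scalar interaction \cite{CM} & $(q+\frac12)\wedge\frac{l-2}2$ & $(r-\frac32)\wedge\frac{l-2}2$\\
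Smoothness only (Theorem \ref{th:main}) & $(q+1)\wedge\frac{l-1}2$ & $r\wedge\frac{l-1}2$
\end{tabular}
\end{center}

In the absence of interaction, the full rate holds for every H\"older exponent. Given vector fields $W_i\in\Cb([0,T]\times\RR^N;\RR^N)$, let $\bar X_j$ be the chain obtained by using $W_i(s,z)$ in \eqref{eq:scheme} in place of $V_i(z,E_j(s,z))$, and let $\bar\mu_j$ be its law.

\begin{theorem}\label{th:SDE}
Let $\mu_t$ be the law of the solution of $dX_t=\sum_iW_i(t,X_t)\circ dB_t^i$, $X_0=x$. For $\theta\in(0,1]$ and any partition,
\[
|\mu_T(f)-\bar\mu_n(f)|\le C\,[f]_\theta\,\Gamma_\theta,
\]
with $C$ uniform when the $W_i$ range over a bounded subset of $\Cb$. On $\Pi_n(\beta,\gamma)$ with $\gamma>(l-1)/\theta$, the error is at most $C[f]_\theta\,n^{-(l-1)/2}$.
\end{theorem}

Together, the two proofs also cover digital payoffs for \eqref{eq:MKV}.

\begin{corollary}\label{cor}
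In the setting of Theorem \ref{th:main}(b), let $0<\epsilon<\rho$ and $\gamma>(l-1)\rho/\epsilon$. If a Borel set $A$ satisfies $\mu_T\{z:\mathrm{dist}(z,\partial A)\le\delta\}\le K\delta$ for all $\delta>0$, then
\[
|\mu_T(A)-\hat\mu_n(A)|\le C(1+K)\,n^{-\rho+\epsilon}.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For the Taylor method we may take $\beta=1$, which is exactly the scheme of \cite{CM}. For the Lagrange method we refine the start of the partition differently from \cite{CM}. Section \ref{sec:ex3} shows that order $r$ can fail on the partition used there.
\item The cubature paths need not be symmetric or absolutely continuous.
\item Example 2 of \cite{CM} displays order $2$ where order $3/2$ was predicted. This agrees with Theorem \ref{th:main}, although the coefficients of that example are unbounded and so lie outside Assumption \ref{ass}.
\item We do not claim that the thresholds on $\gamma$, or the loss of $\epsilon$ in Corollary \ref{cor}, are sharp.
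\end{enumerate}
\end{remark}

Section \ref{sec:prelim} collects preliminary estimates and Section \ref{sec:proof} proves the upper bounds. Section \ref{sec:ex} contains the examples that give part (c). The derivative estimates are proved in Appendix \ref{app}, which is independent of the other sections. From now on $T=1$; the general case follows on replacing $V_0$ by $TV_0$ and $V_i$ by $\sqrt T\,V_i$ for $i\ge1$.

\section{Preliminary results}\label{sec:prelim}

We use the following standard consequences of the moment bounds for stochastic flows \cite{Kun}. If $P_{s,t}$, $0\le s\le t\le1$, are the transition operators of an SDE with $\Cb$ coefficients, then
\begin{equation}\label{eq:flow}
\begin{gathered}
\|P_{s,t}g\|_k\le C\|g\|_k,\qquad \|\nabla P_{s,t}g\|_k\le C\|\nabla g\|_k,\qquad [P_{s,t}g]_\theta\le C[g]_\theta,\\
\|P_{s,t}g-g\|_k\le C(t-s)\|g\|_{k+2}.
\end{gathered}
\end{equation}
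The constants are uniform over bounded sets of coefficients. For a signed measure $\nu$ put $\|\nu\|_*=\sup\{|\nu(g)|:g\in\Cb,\ \|g\|_{l+4}\le1\}$.

\begin{lemma}\label{lem:flow}
Equation \eqref{eq:MKV} has a unique strong solution. The functions
\[
m(s,z)=\Phi(z,\mu_s),\qquad W_i(s,z)=V_i(z,m(s,z))
\]
are bounded in $\Cb([0,1]\times\RR^N)$ uniformly in $x$, and $\partial_s^km(s,z)=\T^k\Phi(z,\mu_s)$. Moreover, for $F\in\Sm$, $k\ge0$ and probability measures $\mu,\nu,\mu',\nu'$,
\begin{equation}\label{eq:F1}
\|F(\cdot,\nu)-F(\cdot,\mu)\|_k\le C\|\nu-\mu\|_*,
\end{equation}
\begin{multline}\label{eq:F2}
\big\|F(\cdot,\nu')-F(\cdot,\mu')-F(\cdot,\nu)+F(\cdot,\mu)\big\|_\infty\\
\le C\|(\nu'-\mu')-(\nu-\mu)\|_*+C\|\nu-\mu\|_*\big(\|\mu'-\mu\|_*+\|\nu'-\nu\|_*\big).
\end{multline}
\end{lemma}

\begin{proof}
The coefficients of the It\^o form of \eqref{eq:MKV} belong to $\Sm$. By \eqref{eq:lin} they are Lipschitz in $(z,\mu)$ for $\Was$, which gives existence and uniqueness \cite{JMW}. Apply \eqref{eq:lin} to $\mu_s$ and $\mu_{s+h}$, use $\mu_{s+h}(g)-\mu_s(g)=\int_s^{s+h}\mu_u(\mathcal L_{\mu_u}g)\,du$, and let $h\to0$. This gives $\partial_sF(z,\mu_s)=\T F(z,\mu_s)$. The assertions on $m$ and $W_i$ follow because $\T^k\Phi\in\Sm$.

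Inequality \eqref{eq:F1} is immediate from \eqref{eq:lin}. For \eqref{eq:F2}, subtract the identities \eqref{eq:lin} for the pairs $(\mu',\nu')$ and $(\mu,\nu)$, and apply \eqref{eq:F1} to $F^{(1)}$.
\end{proof}

Thus $X$ solves an ordinary SDE with coefficients $W_i$. Let $P_{s,t}$ be its transition operators and put $P_j=P_{t_j,t_{j+1}}$. Let $Q_j$ be the one-step operator of the associated chain $\bar X_j$.

Put $\wW_0=\partial_t+W_0$, $\wW_i=W_i$ for $i\ge1$, and $\wW_\alpha=\wW_{\alpha_1}\cdots\wW_{\alpha_k}$. The Stratonovich--Taylor estimate of \cite{LV} (see also \cite[Section 2]{CL}), applied to the space-time process, states that for $v\in\Cb([t_j,t_{j+1}]\times\RR^N)$,
\begin{equation}\label{eq:onestep}
\big\|(P_j-Q_j)v(t_{j+1},\cdot)\big\|_\infty\le C\sum_{\|\alpha\|\in\{l+1,l+2\}}h_j^{\|\alpha\|/2}\sup_{[t_j,t_{j+1}]\times\RR^N}|\wW_\alpha v|.
\end{equation}
We also have the telescoping identity
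\begin{equation}\label{eq:tele}
\bar\mu_J(g)-\mu_{t_J}(g)=\sum_{j<J}\bar\mu_j\big((Q_j-P_j)P_{t_{j+1},t_J}g\big).
\end{equation}
Set $\eta=\sum_jh_j^{(l+1)/2}$, and note that $\eta\le\Gamma_1$.

\begin{lemma}\label{lem:smooth}
The measures $\bar\nu_j=\bar\mu_j-\mu_{t_j}$ satisfy
\[
\|\bar\nu_j\|_*\le C\eta,\qquad \|\bar\nu_{j+1}-\bar\nu_j\|_*\le C\big(h_j^{(l+1)/2}+h_j\eta\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:onestep}, $\|(P_j-Q_j)g\|_\infty\le Ch_j^{(l+1)/2}\|g\|_{l+2}$. With \eqref{eq:tele} and \eqref{eq:flow}, this gives $|\bar\nu_j(g)|\le C\eta\|g\|_{l+2}$. For the second bound, write
\[
(\bar\nu_{j+1}-\bar\nu_j)(g)=\bar\mu_j\big((Q_j-P_j)g\big)+\bar\nu_j(P_jg-g)
\]
and use $\|P_jg-g\|_{l+2}\le Ch_j\|g\|_{l+4}$.
\end{proof}

Next we estimate the sums in Theorems \ref{th:main} and \ref{th:SDE}.

\begin{lemma}\label{lem:part}
The partition $\Pi_n(\beta,\gamma)$, $n\ge2$, is $\kappa$-regular with $\kappa=\kappa(\beta,\gamma)$, and
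\[
\Gamma_\theta\le C\begin{cases}n^{-(l-1)/2},&\gamma\theta>l-1,\\ n^{-(l-1)/2}\log n,&\gamma\theta=l-1,\\ n^{-\gamma\theta/2},&\gamma\theta<l-1.\end{cases}
\]
Moreover, $\Sigma\le Cn^{-p}$ for the Taylor method, and $\Sigma\le C(n^{-r}+n^{-3\beta/2})$ for the Lagrange method.
\end{lemma}

\begin{proof}
The derivative of $1-(1-s^\beta)^\gamma$ is comparable to $s^{\beta-1}(1-s)^{\gamma-1}$ on $(0,1)$. Hence
\[
h_j\asymp\frac1n\Big(\frac{j+1}n\Big)^{\beta-1}\Big(\frac{n-j}n\Big)^{\gamma-1},\qquad 1-t_j\asymp\Big(\frac{n-j}n\Big)^\gamma .
\]
For the lower bound on $h_j$, integrate over the middle third of $[j/n,(j+1)/n]$. Regularity follows. Putting $i=n-j$ gives $\Gamma_\theta\le Cn^{-\gamma\theta/2}\sum_{i=1}^ni^{(\gamma\theta-l-1)/2}$, and hence the three cases.

The indices with $p_j=p$ contribute at most $(\max_jh_j)^{2p}\le Cn^{-2p}$ to $\Sigma^2$. In the Lagrange method there remain the indices $j<r-1$, each of which contributes at most $h_j^3\le Cn^{-3\beta}$.
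\end{proof}

The last lemma concerns the polynomials $E_j$. For the Lagrange method, the partition is assumed to be $\kappa$-regular here and throughout Section \ref{sec:proof}. Put
\[
\nu_j=\hat\mu_j-\mu_{t_j},\qquad e_j=\Phi(\cdot,\hat\mu_j)-\Phi(\cdot,\mu_{t_j}),\qquad \eps_j=\sup_{s\in[t_j,t_{j+1}]}\|E_j(s,\cdot)-m(s,\cdot)\|_1 .
\]

\begin{lemma}[Polynomial approximations]\label{lem:poly}
We have $\eps_j\le C\big(h_j^{p_j}+\max_{k\le j}\|\nu_k\|_*\big)$. On $[t_j,t_{j+1}]\times\RR^N$ we can write $E_j=\tilde E_j+R_j$, where $|\partial_s^a\tilde E_j|\le C$ for $0\le a\le l$. The quantity $\sigma_j=\sup|R_j|$ is zero for the Taylor method, and for the Lagrange method
\[
\sigma_j\le C\sum_{k=j-p_j+1}^{j-1}\|e_{k+1}-e_k\|_\infty .
\]
\end{lemma}

\begin{proof}
\emph{Taylor method.} Take $\tilde E_j=E_j$, whose coefficients are bounded. By \eqref{eq:F1} they differ from the Taylor coefficients of $m$ at $t_j$ by $O(\|\nu_j\|_*)$ in $\|\cdot\|_1$. Taylor's formula for $m$ and $\nabla_zm$ gives the bound on $\eps_j$.

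\emph{Lagrange method.} Let $L_k$ be the basis polynomial of the node $t_{j-k}$, and let $Im$ be the interpolant of $m$ at the same nodes. The steps involved are comparable to $h_j$. Hence, on $[t_j,t_{j+1}]$, we have $|L_k|\le C$ and $\|Im-m\|_1\le Ch_j^{p_j}$. Since $\sum_kL_k=1$,
\[
E_j=Im+\sum_kL_ke_{j-k}=(Im+e_j)+\sum_kL_k\,(e_{j-k}-e_j).
\]
The first expression and \eqref{eq:F1} give the bound on $\eps_j$. In the second, take $\tilde E_j=Im+e_j$. Its time derivatives are bounded by Newton's formula, because divided differences of $m$ are bounded by derivatives of $m$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:proof}

We split the error as
\begin{equation}\label{eq:split}
\hat\mu_n-\mu_1=(\bar\mu_n-\mu_1)+(\hat\mu_n-\bar\mu_n).
\end{equation}
The first term involves only the exact coefficients, which are smooth in time. The second is estimated without any PDE.

\subsection{Cubature error: proof of Theorem \ref{th:SDE}}\label{sec:cub}

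Truncation and mollification do not increase $[f]_\theta$, so by dominated convergence we may assume $f\in\Cb$. Put $u(t,\cdot)=P_{t,1}f$. By \eqref{eq:tele}, it suffices to show that
\begin{equation}\label{eq:local}
\|(P_j-Q_j)u(t_{j+1},\cdot)\|_\infty\le C[f]_\theta\,h_j^{(l+1)/2}(1-t_j)^{(\theta-l-1)/2}.
\end{equation}
Suppose first that $h_j\le1-t_{j+1}$. By \eqref{eq:onestep} and Theorem \ref{th:PDE}, the left side is at most
\[
C[f]_\theta\sum_{b=l+1}^{l+2}h_j^{b/2}(1-t_{j+1})^{(\theta-b)/2}.
\]
The term $b=l+1$ dominates, and $1-t_j\le2(1-t_{j+1})$. This gives \eqref{eq:local}.

Suppose next that $h_j>1-t_{j+1}$. Under both $P_j$ and $Q_j$ the mean displacement is $O(\sqrt{h_j})$, and $[u(t_{j+1},\cdot)]_\theta\le C[f]_\theta$. So the left side is at most $C[f]_\theta h_j^{\theta/2}$. Since now $1-t_j\le2h_j$, we obtain \eqref{eq:local} again.

The last assertion of the theorem follows from Lemma \ref{lem:part}.\qed

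\subsection{Error in the coefficients}

We drive $\hat X$ and $\bar X$ by the same indices $\xi_j$, and put $Z_j=\hat X_j-\bar X_j$.

\begin{proposition}\label{prop:stab}
For every $a\ge2$, $\ \max_{j\le n}\|Z_j\|_{L^a}\le C(\eta+\Sigma)$.
\end{proposition}

The proof follows the pattern of Milstein's mean-square convergence theorem \cite{MT}. The extra difficulty is that the $E_j$ depend on the scheme itself and vary within a step, so the terms of order $\sqrt{h_j}$ are not exactly centred.

\begin{proof}
Put $D_j=\max_{k\le j}\|Z_k\|_{L^a}$ and $\zeta_j=D_j+\eps_j+\eta$. By Lemmas \ref{lem:smooth} and \ref{lem:poly},
\begin{equation}\label{eq:zeta}
\|\nu_j\|_*\le C(D_j+\eta),\qquad \zeta_j\le C\big(D_j+\eta+h_j^{p_j}\big).
\end{equation}

\emph{Step 1: size of an increment.} Fix $j$. Write $h=h_j$, $\omega=\omega_{\xi_j,j}$ and
\[
\Delta_i(s,z)=V_i(z,E_j(s,z))-W_i(s,z).
\]
By the chain rule, $\|\Delta_i(s,\cdot)\|_1\le C\eps_j$. Let $\hat Y$ solve \eqref{eq:scheme}, and let $Y$ solve the ODE with coefficients $W_i$ started from $\bar X_j$. The coefficients are bounded and $\omega$ has total variation $O(\sqrt h)$. Hence $|\hat Y_s-\hat X_j|+|Y_s-\bar X_j|\le C\sqrt h$. Gronwall's inequality with respect to the variation of $\omega$ gives $|\hat Y_s-Y_s|\le C(|Z_j|+\eps_j)$, and therefore
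\begin{equation}\label{eq:inc}
|\hat Y_s-Y_s-Z_j|\le C\sqrt h\,(|Z_j|+\eps_j),\qquad s\in[t_j,t_{j+1}].
\end{equation}
In particular, $\|Z_{j+1}-Z_j\|_{L^a}\le C\sqrt{h_j}\,\zeta_j$.

\emph{Step 2: conditional mean of an increment.} We have $Z_{j+1}-Z_j=\sum_i\int G_i\,d\omega^i$, where
\[
G_i(s)=\Delta_i(s,\hat Y_s)+A_i(s)(\hat Y_s-Y_s),\qquad A_i(s)=\int_0^1\nabla W_i\big(s,Y_s+u(\hat Y_s-Y_s)\big)\,du.
\]
The term $i=0$ is $O(h(|Z_j|+\eps_j))$. Let $i\ge1$. Since $|A_i(s)-A_i(t_j)|\le C\sqrt h$, Step 1 gives
\[
G_i(s)=\Delta_i(s,\hat X_j)+A_i(t_j)Z_j+O\big(\sqrt h\,(|Z_j|+\eps_j)\big).
\]
The first two terms are $\F_j$-measurable. So in conditional expectation they are integrated against the mean path $\bar\omega^i=\sum_k\lambda_k\omega^i_{k,j}$.

The cubature identities for the words $(0,\dots,0,i)$ show that $d\bar\omega^i$ annihilates polynomials of degree at most $\lfloor(l-1)/2\rfloor$. In particular, $A_i(t_j)Z_j$ contributes nothing. By Lemma \ref{lem:poly}, $\Delta_i(\cdot,\hat X_j)$ is within $C\sigma_j$ of a function with $l$ bounded time derivatives. By Taylor's formula, that function is within $Ch^{l/2}$ of a polynomial of degree $\lfloor(l-1)/2\rfloor$. The variation of $\bar\omega^i$ is $O(\sqrt h)$, so
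\begin{equation}\label{eq:mean}
\big\|\EE[Z_{j+1}-Z_j\mid\F_j]\big\|_{L^a}\le C\big(h_j\zeta_j+h_j^{(l+1)/2}+\sqrt{h_j}\,\sigma_j\big).
\end{equation}

\emph{Step 3: the terms $\sigma_j$.} This step is needed only for the Lagrange method. For $\|g\|_{l+4}\le1$, write $g(\hat X_k)-g(\bar X_k)=H_k\cdot Z_k$ with $H_k=\int_0^1\nabla g(\bar X_k+uZ_k)\,du$. Then $|H_k|\le C$ and $|H_{k+1}-H_k|\le C\sqrt{h_k}$. By Step 1,
\[
\|(\hat\mu_{k+1}-\bar\mu_{k+1})-(\hat\mu_k-\bar\mu_k)\|_*\le C\sqrt{h_k}\,\zeta_k .
\]
With Lemma \ref{lem:smooth}, this gives $\|\nu_{k+1}-\nu_k\|_*\le C\big(\sqrt{h_k}\,\zeta_k+h_k^{(l+1)/2}\big)$. Also $\|\hat\mu_{k+1}-\hat\mu_k\|_*+\|\mu_{t_{k+1}}-\mu_{t_k}\|_*\le C\sqrt{h_k}$. Therefore \eqref{eq:F2} and \eqref{eq:zeta} yield
\[
\|e_{k+1}-e_k\|_\infty\le C\big(\sqrt{h_k}\,\zeta_k+h_k^{(l+1)/2}\big).
\]
Each $k$ enters the bound on $\sigma_j$ for fewer than $r$ values of $j$. For those values, $k<j$ and $h_j\le Ch_k$. Thus, for every $J\le n$,
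\begin{equation}\label{eq:sigma}
\sum_{j<J}\sqrt{h_j}\,\sigma_j\le C\sum_{k<J}h_k\zeta_k+C\eta .
\end{equation}

\emph{Step 4: summation.} Decompose $Z$ into a martingale and a predictable part. Bound the martingale by Burkholder's inequality and Step 1, and the predictable part by \eqref{eq:mean} and \eqref{eq:sigma}. This gives
\[
D_J\le C\Big(\sum_{j<J}h_j\zeta_j^2\Big)^{1/2}+C\sum_{j<J}h_j\zeta_j+C\eta .
\]
Since $\sum_jh_j=1$, the Cauchy--Schwarz inequality and \eqref{eq:zeta} imply
\[
D_J^2\le C(\eta^2+\Sigma^2)+C\sum_{j<J}h_jD_j^2 .
\]
The discrete Gronwall inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(a), (b) and Corollary \ref{cor}}

By Lemma \ref{lem:flow}, Theorem \ref{th:SDE} applies to the $W_i$ with a constant independent of $x$. So \eqref{eq:split} and Proposition \ref{prop:stab} give
\[
\Was(\mu_1,\hat\mu_n)\le\Was(\mu_1,\bar\mu_n)+\EE|Z_n|\le C(\Gamma_1+\eta+\Sigma).
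\]
Since $\eta\le\Gamma_1$, this proves (a). Part (b) follows from Lemma \ref{lem:part}.

For the corollary, put $\delta=n^{-\rho+\epsilon}$, $\theta=\epsilon/\rho$ and $A^\delta=\{z:\mathrm{dist}(z,A)\le\delta\}$. The function $f=(1-\mathrm{dist}(\cdot,A^\delta)/\delta)^+$ satisfies $[f]_\theta\le\delta^{-\theta}\le n^\epsilon$. By Theorem \ref{th:SDE}, Proposition \ref{prop:stab} and Markov's inequality,
\[
\hat\mu_n(A)\le\bar\mu_n(f)+\PP(|Z_n|>\delta)\le\mu_1(A^{2\delta})+Cn^{-\rho+\epsilon}+Cn^{-a\epsilon}.
\]
Take $a=2\rho/\epsilon$ and use $\mu_1(A^{2\delta}\setminus A)\le2K\delta$. The reverse inequality follows by passing to the complement of $A$.\qed

\section{Examples}\label{sec:ex}

Examples 1 and 2 give the lower bounds $cn^{-(l-1)/2}$ and $cn^{-p}$. The product of the two systems has scalar interaction and satisfies both bounds, because projection does not increase $\Was$. This proves Theorem \ref{th:main}(c).

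\subsection{Example 1: the exponent $(l-1)/2$}

We use unitary developments of paths, as in \cite{ChL}. Suppose the formula is not of degree $l+1$. Then the numbers $c_\alpha=\sum_k\lambda_kI^\alpha[\omega_k]-\EE I^\alpha[B]$, $\|\alpha\|=l+1$, do not all vanish. For square complex matrices $A_0,\dots,A_d$, put
\[
R=\sum_{\|\alpha\|=l+1}c_\alpha\,A_{\alpha_1}A_{\alpha_2}\cdots,\qquad G=A_0+\frac12\sum_{i=1}^dA_i^2 .
\]
Choose a word $\alpha$, of length $k$ say, with $c_\alpha\ne0$. Let $A_i$ be the $(k+1)\times(k+1)$ matrix with ones at the positions $(a,a+1)$ for which $\alpha_a=i$, and zeros elsewhere. Then the $(1,k+1)$ entry of $R$ is $c_\alpha$. So $R$ is a non-zero polynomial map of the matrix entries.

The skew-Hermitian matrices are a real form of the space of all complex matrices. Hence $R\ne0$ for some skew-Hermitian $A_0,\dots,A_d$. Replacing $A_0$ by $\delta^2A_0$ and $A_i$ by $\delta A_i$ for a small $\delta$, we may also assume $\|G\|\le1/4$ in operator norm.

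Consider $dX_t=\sum_iX_tA_i\circ dB_t^i$ with $X_0=I$. There is no interaction, and both $X$ and its cubature approximation are unitary. We may therefore cut off the coefficients so that Assumption \ref{ass} holds. We have $\EE X_1=e^G$ and $\EE\hat X_n=M_0\cdots M_{n-1}$, where expansion in iterated integrals gives
\[
M_j=e^{h_jG}+h_j^{(l+1)/2}R+O\big(h_j^{(l+2)/2}\big).
\]
The matrices $M_j$ and $e^{sG}$ are averages of unitary matrices, so they have norm at most one. Telescoping gives $M_0\cdots M_{j-1}=e^{t_jG}+O(\eta)$. Let $h$ be the mesh, so that $\eta\le\sqrt h$. Telescoping once more,
\[
\EE\hat X_n-\EE X_1=\sum_jh_j^{(l+1)/2}\Big(e^{t_jG}Re^{(1-t_{j+1})G}+O(\sqrt h)\Big).
\]
Since $\|e^{sG}-I\|\le s/4$, each bracket is within $\|R\|/2$ of $R$ when $h$ is small. Thus $\|\EE\hat X_n-\EE X_1\|\ge\eta\|R\|/2$. By Jensen's inequality $\eta\ge n^{-(l-1)/2}$. Testing against linear functions gives $\Was(\mu_1,\hat\mu_n)\ge cn^{-(l-1)/2}$.

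\subsection{Example 2: the exponent $p$}

Take $N=2$, $x=0$ and $V_i=0$ for $i\ge1$. Let $V_0(z,e)=(1,\psi(e))$ with $\psi(e)=e$ on $[0,1]$. Let $\varphi_0$ depend on $z_1$ only, with $\varphi_0(z)=z_1^p$ near $[0,1]$. The scheme computes the first coordinate exactly. So $E_j$ interpolates $s^p$ at nodes $y_1,\dots,y_{p_j}\in[0,t_j]$, all equal to $t_j$ in the Taylor method.

The divided differences of $s^p$ are complete homogeneous symmetric polynomials in the nodes. By Newton's formula, for $s\in[t_j,t_{j+1}]$ we have $E_j(s)\ge0$ and
\[
s^p-E_j(s)\ge s^{p-p_j}\prod_{k=1}^{p_j}(s-y_k)\ge(s-t_j)^p .
\]
In particular $E_j(s)\in[0,1]$. The error in the second coordinate is therefore at least $\sum_jh_j^{p+1}/(p+1)\ge n^{-p}/(p+1)$.

\subsection{Example 3: the first steps of the Lagrange method}\label{sec:ex3}

The partition used for the Lagrange method in \cite{CM} begins with $h_k=n^{-r/(k+1)}$ for $0\le k<r$. It is not $\kappa$-regular uniformly in $n$. The Lagrange basis polynomials are then unbounded and amplify the error of the first step.

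Take $r=5$, $x=0$ and
\[
dX^1=dt,\qquad dX^2=\EE[X^1]\,dt,\qquad dX^3=\EE[X^2]\,dt,
\]
cut off outside a large ball. The scheme gives $\hat X^2_0=0$, and $\hat X^2_j=(t_j^2-t_1^2)/2$ for $j\ge1$. The first two steps contribute $t_2^3/6=O(n^{-15/2})$ to the error in $X^3$. For $j\ge2$, the approximation of $\EE X^2_s=s^2/2$ has error $\frac12t_1^2(1-\ell_j(s))$. Here $\ell_j(s)=\prod_{k=1}^j(1-s/t_k)$ for $j\le4$, and $\ell_j=0$ for $j\ge5$. For $j=2,3,4$,
\[
t_1^2\,\Big|\int_{t_j}^{t_{j+1}}\ell_j(s)\,ds\Big|\asymp\frac{t_1^2\,h_j^{j+1}}{t_1\cdots t_j}\asymp n^{-15/2},\quad n^{-35/6},\quad n^{-55/12},
\]
respectively. Since $t_1^2=n^{-10}$, the error in $X^3$ is of exact order $n^{-55/12}$, for every $l$. On $\Pi_n(\beta,\gamma)$, Theorem \ref{th:main}(b) gives $O(n^{-5})$ as soon as $l\ge11$.

\appendix

\section{Derivative estimates without the UFG condition}\label{app}

Let $W_0,\dots,W_d\in\Cb([0,1]\times\RR^N;\RR^N)$, with transition operators $P_{s,t}$ and with $\wW_\alpha$ as in Section \ref{sec:prelim}. For $f\in\Cb$, the function $u(t,\cdot)=P_{t,1}f$ belongs to $\Cb([0,1]\times\RR^N)$ and solves
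\begin{equation}\label{eq:PDE}
\wW_0u+\frac12\sum_{i=1}^d\wW_i^2u=0,\qquad u(1,\cdot)=f .
\end{equation}

\begin{theorem}\label{th:PDE}
For every non-empty word $\alpha$ and every $\theta\in(0,1]$, there is a constant $C$ such that
\[
\|\wW_\alpha u(t,\cdot)\|_\infty\le C\,[f]_\theta\,(1-t)^{(\theta-\|\alpha\|)/2}\qquad\text{for all } f\in\Cb,\ t\in[0,1).
\]
The constant is uniform when the $W_i$ range over a bounded subset of $\Cb$.
\end{theorem}

For $\theta=1$, this estimate is proved in the appendix of \cite{CM} under a space-time UFG condition. Here there is no condition on the brackets.

\subsection{Kusuoka's theorem}

We first consider time-homogeneous fields $U_0,\dots,U_d\in\Cb(\RR^D;\RR^D)$, with generator $L=U_0+\frac12\sum_{i\ge1}U_i^2$ and semigroup $P_t$. Define $U_{[i]}=U_i$ and $U_{[\alpha*i]}=[U_{[\alpha]},U_i]$. Fix $\alpha^1,\dots,\alpha^k\in\A_1$ with $k\ge1$, and put
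\[
\D=U_{[\alpha^1]}\cdots U_{[\alpha^k]},\qquad b=\|\alpha^1\|+\dots+\|\alpha^k\|\ge k .
\]
The fields satisfy the \emph{UFG condition} if there is an integer $K$ with the following property: every $U_{[\alpha]}$, $\alpha\in\A_1$, is a linear combination with $\Cb$ coefficients of the $U_{[\alpha']}$ with $\alpha'\in\A_1$ and $\|\alpha'\|\le K$. We use the following result; see also \cite[Corollary 32]{CMN}.

\begin{theorem}[Kusuoka \cite{K03}]\label{th:Kus}
Under the UFG condition there is a constant $C$ such that $\|\D P_tg\|_\infty\le Ct^{-b/2}\|g\|_\infty$ for all $g\in\Cb$ and $t\in(0,1]$.
\end{theorem}

\subsection{Removing the UFG condition}

From now on the $U_i$ are arbitrary $\Cb$ vector fields.

\begin{lemma}\label{lem:key}
For every integer $K\ge1$ there is a constant $C$ such that, for $g\in\Cb$ and $0<\tau\le t\le1$,
\[
\|\D P_tg\|_\infty\le C\big(\tau^{-b/2}\|g\|_\infty+\tau^K\|g\|_{k+2}\big).
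\]
\end{lemma}

It is essential that the number of derivatives on the right does not depend on $K$.

\begin{proof}
Since $P_tg=P_\tau P_{t-\tau}g$, by \eqref{eq:flow} we may assume $t=\tau$. We make the time scale a state variable. On $\RR^D\times\RR$, with coordinates $(z,y)$, consider the $\Cb$ vector fields
\[
\hat U_0=(\sin y)^2\,U_0,\qquad \hat U_i=(\sin y)\,U_i\quad(1\le i\le d),\qquad \hat U_{d+a}=(\sin y)^K\partial_{z_a}\quad(1\le a\le D).
\]
None of them differentiates in $y$. So for any word $\alpha$ over $\{0,\dots,d+D\}$,
\[
\hat U_{[\alpha]}=(\sin y)^{w}\sum_{a=1}^DY^a(z)\,\partial_{z_a}
\]
for some integer $w\ge\|\alpha\|$ and some $Y^a\in\Cb$. If $\|\alpha\|>K$, this equals $\sum_a(\sin y)^{w-K}Y^a\,\hat U_{d+a}$. Hence the enlarged system satisfies the UFG condition.

Apply Theorem \ref{th:Kus} to the enlarged system at time $1$, with the function $(z,y)\mapsto g(z)$. Choose $y$ with $\sin y=\sqrt\tau$. On this invariant hyperplane the generator is $\tau L+\frac12\tau^K\Delta$; call its semigroup $S_s$. On the same hyperplane, $\hat U_{[\alpha^1]}\cdots\hat U_{[\alpha^k]}=\tau^{b/2}\D$. We obtain
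\[
\|\D S_1g\|_\infty\le C\tau^{-b/2}\|g\|_\infty,
\]
with $C$ independent of $\tau$.

It remains to remove the added noise. Duhamel's formula gives
\[
S_1g-P_\tau g=\frac{\tau^K}2\int_0^1S_{1-s}\,\Delta P_{s\tau}g\,ds .
\]
The coefficients of $S_s$ are bounded in $\Cb$ uniformly in $\tau\le1$. So \eqref{eq:flow} gives $\|S_1g-P_\tau g\|_k\le C\tau^K\|g\|_{k+2}$. As $\D$ has order at most $k$ and bounded coefficients, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:hom}
For $\theta\in(0,1]$ there is a constant $C$ such that
\[
\|\D P_tf\|_\infty\le C\,[f]_\theta\,t^{(\theta-b)/2}\qquad\text{for all } f\in\Cb,\ t\in(0,1].
\]
The constant is uniform when the $U_i$ range over a bounded subset of $\Cb$.
\end{proposition}

\begin{proof}
We decompose $f$ dyadically and use a different $\tau$ at each scale. Assume $[f]_\theta\le1$. Let $f_\delta$ be the convolution of $f$ with a standard mollifier at scale $\delta\le1$. Then $\|f-f_\delta\|_\infty\le C\delta^\theta$, and $\|\nabla^af_\delta\|_\infty\le C\delta^{\theta-a}$ for $a\ge1$. Put
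\[
\delta_i=2^{-i}\sqrt t,\qquad g_i=f_{\delta_{i+1}}-f_{\delta_i},\qquad \tau_i=2^{-i\theta/b}\,t .
\]
Since $f\in\Cb$, the series $f=f_{\delta_0}+\sum_{i\ge0}g_i$ converges in $\|\cdot\|_k$. The operator $\D$ has no term of order zero, so by \eqref{eq:flow},
\[
\|\D P_tf_{\delta_0}\|_\infty\le C\|\nabla f_{\delta_0}\|_{k-1}\le Ct^{(\theta-k)/2}\le Ct^{(\theta-b)/2}.
\]
Next, $\|g_i\|_\infty\le C\delta_i^\theta$ and $\|g_i\|_{k+2}\le C\delta_i^{-(k+2)}$. Apply Lemma \ref{lem:key} with $\tau=\tau_i$ and a fixed $K\ge b(k+3)/\theta$:
\[
\|\D P_tg_i\|_\infty\le C\big(\tau_i^{-b/2}\delta_i^\theta+\tau_i^K\delta_i^{-(k+2)}\big)\le C\big(2^{-i\theta/2}\,t^{(\theta-b)/2}+2^{-i}\big).
\]
Summing over $i$ gives the estimate, since $t^{(\theta-b)/2}\ge1$.

Suppose that uniformity fails. Then there are systems $U^{(1)},U^{(2)},\dots$, bounded in $\Cb$, whose best constants tend to infinity. Choose a smooth $\chi$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$. The fields
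\[
U_i(z,y)=\Big(\sum_{a\ge1}\chi(y-a)\,U_i^{(a)}(z),\ 0\Big)
\]
belong to $\Cb(\RR^{D+1};\RR^{D+1})$, and they restrict to $U^{(a)}$ on the invariant hyperplane $y=a$. Apply the estimate just proved to this single system and to functions of $z$ alone. It bounds all the best constants at once, a contradiction.
\end{proof}

\begin{remark}
The proposition fails at $\theta=0$, that is, with $\|f\|_\infty$ on the right. So Theorem \ref{th:Kus} itself is false without UFG. On $\RR^2$ take $U_0=\partial_2$ and $U_1=\sigma(z_2)\partial_1$, where $\sigma(y)=e^{1/y}$ for $y<0$ and $\sigma(y)=0$ otherwise. For $f(z)=\sin(\lambda z_1)$ and $-1<y<0$,
\[
U_1P_1f(0,y)=\lambda\sigma(y)\exp\Big(-\frac{\lambda^2}2\int_y^0\sigma^2\Big)\ge\lambda\sigma(y)\,e^{-\lambda^2\sigma(y)^2|y|/2}.
\]
With $\lambda=\sigma(y)^{-1}|y|^{-1/2}$, the right side is $(e|y|)^{-1/2}$, which is unbounded as $y\uparrow0$.
\end{remark}

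\subsection{Derivatives in the direction $\wW_0$: proof of Theorem \ref{th:PDE}}

The reduction to Proposition \ref{prop:hom} follows \cite{CMN,CM}. Extend the $W_i$ to $\RR\times\RR^N$ by Seeley's extension \cite{See}, which maps bounded subsets of $\Cb$ to bounded subsets. Then the $\wW_i$ are time-homogeneous $\Cb$ fields on $\RR^{N+1}$. Let $\widetilde P_s$ be their semigroup.

Call $\D=\wW_{[\alpha^1]}\cdots\wW_{[\alpha^k]}$, with all $\alpha^a\in\A_1$, a \emph{monomial} of weight $\sum_a\|\alpha^a\|$. The brackets $\wW_{[\alpha]}$, $\alpha\in\A_1$, have no $\partial_t$ component. Hence, with $F(t,z)=f(z)$,
\[
\D u(t,z)=(\D\widetilde P_sF)(t,z)\big|_{s=1-t}.
\]
As $[F]_\theta=[f]_\theta$, Proposition \ref{prop:hom} bounds this by $C[f]_\theta(1-t)^{(\theta-b)/2}$ for a monomial of weight $b\ge1$.

It remains to show that $\wW_\alpha u$ is a linear combination, with universal coefficients, of terms $\D u$ with $\D$ a monomial of weight $\|\alpha\|$. We use induction on the length of $\alpha$, starting from the empty monomial. For $i\ge1$, $\wW_i\D$ is a monomial whose weight exceeds that of $\D$ by one. For $i=0$, equation \eqref{eq:PDE} gives
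\[
\wW_0\D u=[\wW_0,\D]u+\D\wW_0u=-\sum_{a=1}^k\wW_{[\alpha^1]}\cdots\wW_{[\alpha^a*0]}\cdots\wW_{[\alpha^k]}u-\frac12\sum_{i=1}^d\D\wW_i^2u .
\]
Every monomial on the right has weight two more than $\D$. This completes the induction.\qed

\end{document}
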